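\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.8cm]{geometry}
\title{On the Continuum Limits of the Regularized \\ Fermionic Projector of the Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\newtheorem{Remark}[Def]{Remark}
\newcommand{\Proof}{\noindent{\em{Proof. }}}
\newcommand{\QED}{\ \hfill\rule{2mm}{2.25mm}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\hM}{\hat{\mathcal{M}}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\LC}{{\mathcal{C}}^\wedge}
\newcommand{\vac}{{\mathrm{vac}}}
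\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\maketitle

\begin{abstract}
We determine all continuum limits of the kernels $\M$ and $Q=\frac12\M P$ for spherically
symmetric regularizations of the Dirac sea vacuum. Every pair of tempered distributions which
has the obvious symmetries and the correct values away from the light cone is such a limit.
The pointwise limit of $Q$ in momentum space can also be prescribed freely.
Both results hold for any number of generations, and the regularization consists merely in leaving
out the states in finitely many energy intervals. This extends Finster's theorem on the
distributional $\M P$-product and disproves the conjectures on its limitations which accompanied it.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}
In the fermionic projector approach~\cite{PFP}, now part of the theory of causal fermion
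systems~\cite{CFS}, the vacuum is modeled by a kernel $P$ built from Dirac seas. The Euler-Lagrange
equations involve the gradient $\M$ of the Lagrangian and the product $Q=\frac12\M P$. Both are
nonlinear in $P$, which is singular on the light cone. One must therefore regularize $P$, and the
question is what becomes of $\M$ and $Q$ when the regularization is removed.

In~\cite[\S5.6]{PFP} the answer was postulated, under the name of a \emph{distributional
$\M P$-product}. Finster~\cite[Theorem~2.3]{F} showed that the postulate can be fulfilled if there
are three generations. For his regularizations, $\M$ converges to a Lorentz invariant distribution,
while the Fourier transform $\hat Q$ converges inside the lower mass cone and diverges outside.
The limit of $\hat Q$ can moreover be shifted by a polynomial with three free
coefficients~\cite[Theorem~2.4]{F}. These theorems underlie the stability analysis of Finster and
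Hoch~\cite{FH}. More recently, Finster and Fischer~\cite[Appendix~B]{FF} argued that the postulate
is too naive for a physical vacuum, one issue being that $Q$ diverges on the states of positive
energy. It is thus of interest to know which other limits can occur. We know of no existence result
that goes beyond~\cite{F}.

In~\cite{F} it was expected that little more is possible. More precisely, the following
three statements were put forward without proof.
\begin{itemize}
\item[(A)] With one generation there is no suitable regularization. With two generations one can
have either half occupied or properly normalized states, and having both singles out three
generations~\cite[Remark~13.1]{F}.
\item[(B)] The contributions $\delta(\xi^2)$ and $i\slashed{\xi}\,\delta(\xi^2)$ to $Q$ cannot be
generated without changing the limit of $\M$~\cite[Section~12]{F}.
\item[(C)] The regularized kernels $Q$ cannot be made to converge as distributions across the light
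cone~\cite[Section~12]{F}.
\end{itemize}
We shall see that all three statements fail, because the regularization imposes no constraint at all
on the light cone (Theorem~\ref{thm1}), nor on the pointwise limit in momentum space
(Theorem~\ref{thm2}). This is true in a much smaller class of regularizations than that
of~\cite{F}. We do not deform the mass shells or the states, but only decide which states are occupied.

From~\cite{F} we take the ideas of working with small regularization tails, of creating thin layers
around the zeros of the bilinear component of the closed chain, and of matching moments. The main
new ingredient is a resonance which makes a wave traveling along the light cone contribute at a single
radius only. It lets us place point masses in every component of $\M$ and $Q$, so that the singular
contributions can be cancelled without ever being computed. We describe rapid oscillations by Young
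measures, as is customary in compensated compactness~\cite{Ta} and in nonlinear geometric optics
(see~\cite{JMR} for focusing waves).

\section{Preliminaries, Statement of the Main Results}
\subsection{The Kernels $\M$ and $Q$}
We fix a number $g\geq1$ of generations, masses $0<m_1\leq\dots\leq m_g=:m$ and weights
$\rho_\beta>0$. An \emph{occupation} is a tuple $\theta=(\theta_1,\dots,\theta_g)$ of measurable
functions $\theta_\beta:[0,\infty)\to[0,1]$ which have compact support and are equal to one in a
neighborhood of $[0,m]$. It is \emph{smooth} if the $\theta_\beta$ are smooth, and \emph{sharp} if they
are characteristic functions of finite unions of intervals. For $\xi=(t,\vec\xi\,)\in\R^4$ we set
\begin{equation}\label{Pdef}
P_\theta(\xi)=\sum_{\beta=1}^g\rho_\beta\int\frac{d^4k}{(2\pi)^4}\,\theta_\beta(|k^0|)\,
(\slashed k+m_\beta)\,\delta(k^2-m_\beta^2)\,\Theta(-k^0)\,e^{ik\xi}.
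\end{equation}
This is a real analytic function. Putting $\theta_\beta\equiv1$ gives the unregularized kernel $P$,
which is smooth away from the light cone $\{\xi^2=0\}$.

The closed chain $A=P_\theta(\xi)P_\theta(-\xi)$ has two characteristic roots $\lambda_\pm$, which are
real or complex conjugate. The gradient of the Lagrangian and the kernel of the Euler-Lagrange
equations are (see~\cite[Section~2]{F})
\begin{equation}\label{MQ}
\M_\theta=\begin{cases}2A-\frac12\Tr(A)&\text{if $\lambda_\pm$ are real and distinct}\\
0&\text{otherwise,}\end{cases}\qquad\quad Q_\theta=\frac12\,\M_\theta P_\theta .
\end{equation}
The convention used for $\lambda_+=\lambda_-$ is irrelevant, as this happens only on a null set. We
shall see that $Q_\theta$ is integrable for smooth and for sharp occupations, so that
$\hat Q_\theta(k)=\int Q_\theta(\xi)\,e^{-ik\xi}\,d^4\xi$ is continuous. Applying~\eqref{MQ} to $P$
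gives functions $\M$ and $Q$ on the complement of the light cone.

A matrix-valued distribution of one of the forms in the next definition is called \emph{spherically
symmetric} if its scalar coefficients are invariant and its vector coefficients are equivariant under
spatial rotations.

\begin{Def}\label{defadm}
A pair $(\tM,\tilde Q)$ of spherically symmetric tempered distributions on $\R^4$ is
{\bf admissible} if the following conditions hold.
\begin{description}
\item[(i)] $\tM=M^0\gamma^0+\vec M\vec\gamma+i\gamma^0\vec N\vec\gamma$ with real coefficients, where
$M^0$ and $\vec M$ are even and $\vec N$ is odd under $\xi\to-\xi$.
\item[(ii)] $\tilde Q=Q^s+Q^0\gamma^0+\vec Q\vec\gamma$, and $\xi\to-\xi$ takes the coefficients to their
complex conjugates.
\item[(iii)] Away from the light cone, $\tM=\M$ and $\tilde Q=Q$.
\end{description}
\end{Def}
Admissible pairs exist. Indeed, $\M$ and $Q$ grow at most polynomially at infinity and in the inverse
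distance to the light cone. By Taylor's formula and the Hahn-Banach theorem they extend to tempered
distributions, which can be projected to the above components and averaged over the symmetries.
The Lorentz invariant distributions $\tM$ of~\cite[Theorem~2.3]{F} satisfy~(i) and~(iii).
Note that no relation between $\tM$ and $\tilde Q$ is required on the light cone.

\subsection{Regularization by Omission of States}
\begin{Def}\label{defreg}
A family $P^\varepsilon=P_{\theta^\varepsilon}$, $0<\varepsilon<\varepsilon_0$, is a
{\bf regularization by omission of states} if the following conditions hold.
\begin{description}
\item[(i)] The occupations $\theta^\varepsilon$ are sharp and supported in $[0,\varepsilon^{-1}]$. On any
given bounded interval they are equal to one for small $\varepsilon$.
\item[(ii)] Away from the light cone, $P^\varepsilon\to P$ locally uniformly with all derivatives.
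\end{description}
The corresponding kernels~\eqref{MQ} are denoted by $\M^\varepsilon$ and $Q^\varepsilon$.
\end{Def}
By~(i), $P^\varepsilon\to P$ as tempered distributions. The $P^\varepsilon$ are homogeneous and spherically
symmetric, have vector-scalar structure and are composed of surface states. Thus they have all the
properties listed in~\cite[Theorem~2.3~(1)]{F}. Every occupied state is an unchanged state of the Dirac sea.
In particular, the surface states are half occupied in the sense of~\cite[Section~5]{F}, and they
are normalized exactly as without regularization.

\subsection{Statement of the Main Results}
Our first theorem classifies the continuum limits in position space.
\begin{Thm}\label{thm1}
Let the number of generations, the masses and the weights be arbitrary. A pair $(\tM,\tilde Q)$ is
admissible if and only if there is a regularization by omission of states such that
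\[ \lim_{\varepsilon\searrow0}\M^\varepsilon=\tM\qquad\text{and}\qquad
\lim_{\varepsilon\searrow0}Q^\varepsilon=\tilde Q\qquad\text{in }\mathcal S'(\R^4). \]
\end{Thm}
The second theorem concerns momentum space. We call a function of $k$ \emph{symmetric} if it is
spherically symmetric and of the form $S^s+S^0\gamma^0+\vec S\vec\gamma$ with real coefficients.
Every $\hat Q^\varepsilon$ is continuous and symmetric.
\begin{Thm}\label{thm2}
Let $(\tM,\tilde Q)$ be admissible, and let $(S_n)$ be any sequence of continuous symmetric functions on
momentum space. Then there are a regularization by omission of states and integers $n(\varepsilon)\to\infty$
such that, as $\varepsilon\searrow0$,
\[ \M^\varepsilon\to\tM\ \text{ in }\mathcal S',\qquad Q^\varepsilon\to\tilde Q\ \text{ in }\mathcal D',\qquad
\hat Q^\varepsilon-S_{n(\varepsilon)}\to0\ \text{ locally uniformly.} \]
\end{Thm}
Thus the possible pointwise limits of $\hat Q^\varepsilon$ are precisely the pointwise limits of continuous
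symmetric functions. In particular, the limit can be finite on all of momentum space.

To recover the results of~\cite{F}, let $\LC=\{k^2>0,\ k^0<0\}$ be the lower mass cone. For $\tM$ as
in~\cite[Theorem~2.3]{F}, the Fourier transform $\hM$ is supported in $\{k^2\geq0\}$, so that $\hM*\hat P$ is
a well-defined Lorentz invariant distribution on $\LC$. By its value at a point we mean the limit of its
mollifications with a fixed radial mollifier.
\begin{Corollary}\label{cor}
Let $g\geq1$, let $\tM$ be as in~\cite[Theorem~2.3]{F}, and let $S$ be any continuous symmetric function
on $\LC$. Then there is a regularization by omission of states with the following properties.
\begin{description}
\item[(1)] $\M^\varepsilon\to\tM$ in $\mathcal S'$, and $Q^\varepsilon$ converges in $\mathcal D'$.
\item[(2)] $\hat Q^\varepsilon(k)\to\frac12(\hM*\hat P)(k)+S(k)$ at every $k\in\LC$ where the convolution has
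a value.
\item[(3)] $\inf\sigma(\hat Q^\varepsilon(k))\to+\infty$ for every $k\notin\LC$.
\end{description}
\end{Corollary}
For $g=3$, the choices $S=0$ and $S=c_2+c_3\slashed k+c_4k^2$ give Theorems~2.3 and~2.4 of~\cite{F}. The cases
$g=1,2$ disprove~(A). Theorem~\ref{thm1} disproves~(C). It also disproves~(B), because adding real multiples
of $\delta(\xi^2)$ and $i\slashed\xi\,\delta(\xi^2)$ to $\tilde Q$ preserves admissibility. The momentum space
form of these terms is obtained with $S=c_5\slashed k/k^4+c_6/k^2$.

\section{The Closed Chain in Light-Cone Coordinates}\label{sec3}
For a unit vector $\vec n$ we consider the plane $\xi=(t,r\vec n)$, where $r$ may have \emph{either sign}. We set
\[ u=t-r,\quad v=t+r,\quad x=(u,v),\quad d\mu=r^2\,du\,dv,\quad \gamma^r=\vec n\vec\gamma,\quad
e_\pm=\tfrac12(\gamma^0\mp\gamma^r). \]
Then $d^4\xi=\frac14\,d\mu\,d\vec n$. The operator $2\partial_v$ is the derivative with respect to $r$ at
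fixed $u$; on functions of $r$ we denote it by a prime. We write $\la\cdot\ra=(1+|\cdot|^2)^{1/2}$.
Carrying out the angular integrals in~\eqref{Pdef}, we obtain $P_\theta=-i(ae_++be_-)+h$ with
\begin{gather*}
(a,b,h)=\sum_\beta\rho_\beta\,(2\partial_uT_\beta,\ 2\partial_vT_\beta,\ m_\beta T_\beta),\\
T_\beta=\frac1{8\pi^3}\int_{m_\beta}^\infty\theta_\beta(\omega)\,\frac{\sin(p_\beta r)}r\,e^{-i\omega t}\,d\omega,
\qquad p_\beta=\sqrt{\omega^2-m_\beta^2}.
\end{gather*}
We introduce the following polynomials in $(a,b,h)\in\C^3$ and their conjugates,
\begin{align*}
X&=2\im(a\bar h),& Y&=2\im(b\bar h),& Z&=\im(a\bar b),& D&=XY-Z^2,\\
U&=Xh+Za,& V&=Yh-Zb,& W&=Xb-Zh.
\end{align*}
\begin{Lemma}\label{lemalg}
The kernels $\M_\theta$ and $Q_\theta$ vanish where $D\leq0$. Where $D>0$,
\begin{gather}
\M_\theta=2\,(Xe_++Ye_-+iZ\gamma^0\gamma^r),\qquad Q_\theta=Ue_++Ve_--iW,\label{comp}\\
|\im(a\bar b)|\leq2\,|h|\sqrt{|ab|},\qquad\re(a\bar b)+|h|^2>0.\label{align}
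\end{gather}
\end{Lemma}
\Proof We have $e_\pm^2=0$, $\{e_+,e_-\}=1$ and $[e_+,e_-]=\gamma^0\gamma^r$. Moreover,
$P_\theta(-\xi)=i(\bar ae_++\bar be_-)+\bar h$. Hence the trace-free part of $A$ is
$Xe_++Ye_-+iZ\gamma^0\gamma^r$, and its square is $D$. Multiplying by $P_\theta$ and using the identity
$Xb-Ya=2Zh$ gives~\eqref{comp}. The first inequality in~\eqref{align} follows from $Z^2<XY$. The same identity
gives
\[ |b|^2D=Y^2\re(a\bar b)+2YZ\re(h\bar b)-Z^2|b|^2\leq Y^2\big(\re(a\bar b)+|h|^2\big), \]
which proves the second inequality. \QED

Thus everything is encoded in the discontinuous function
\[ \Phi(a,b,h)=1_{\{D>0\}}\,(X,Y,Z,U,V,W). \]
We denote its components by $\Phi^X,\Phi^Y,\dots$ and its value on $P_\theta$ by $\Phi_\theta$. The symmetries are
\begin{equation}\label{symm}
\begin{aligned}
(u,v)\to(v,u):&\quad(X,Y,Z,U,V,W)\to(Y,X,-Z,V,U,W),\\
(u,v)\to(-u,-v):&\quad(X,Y,Z,U,V,W)\to(X,Y,-Z,\bar U,\bar V,-\bar W).
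\end{aligned}
\end{equation}
They correspond to spherical symmetry and to (i), (ii) in Definition~\ref{defadm}. Using~\eqref{comp}, we identify
six-component functions having these symmetries with pairs of kernels on $\R^4$.
At the origin, $a=b$ is imaginary and nonzero, and $h>0$. Hence $D(0)>0$, and by analyticity $D$ and $h$
vanish only on null sets.

If $b$ and $h$ are bounded and $a$ is large, then by~\eqref{align} each component of $\Phi$ is $O(|a|^{j/2})$,
where $j$ is its \emph{level}:
\[ Y\text{ has level }0,\qquad Z,V\text{ have level }1,\qquad X,W\text{ have level }2,\qquad U\text{ has level }3. \]

We next collect estimates for the spherical waves
\begin{equation}\label{wd}
w_d=\int_m^\infty d(\omega)\,\frac{\sin(pr)}r\,e^{-i\omega t}\,d\omega
=\frac1{2ir}\int_m^\infty d(\omega)\big(e^{-i\omega u-i\alpha r}-e^{-i\omega v+i\alpha r}\big)\,d\omega,
\end{equation}
where $p=\sqrt{\omega^2-m^2}$ and $\alpha=\omega-p=m^2/(\omega+p)$. They hold for the other masses as well.
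\emph{Adding the tail} $d$ means replacing $\theta_g$ by $\theta_g+8\pi^3d/\rho_g$. This adds
$(2\partial_uw_d,2\partial_vw_d,mw_d)$ to $(a,b,h)$.

\begin{Lemma}\label{lemest}
Let $d$ be supported in $[m,E]$, and set $[w_d]=|w_d|+E^{-1}|\nabla w_d|$. Then
\begin{gather}
[w_d]\leq C\|d\|_{L^1}\min(E,|r|^{-1}),\qquad
\int[w_d]^2\,dt\leq C\|d\|_{L^2}^2\min(E,|r|^{-1})^2,\label{est1}\\
[w_d]\leq CE^{3/2}\,\|d\|_{BV}\,|r|^{-3/2}\quad\text{for }|r|\geq1.\label{est2}
\end{gather}
Suppose in addition that $E$ is large, that $d$ is supported in $[cE,E]$ for a fixed $c>0$, and that
$|d^{(l)}|\leq C_lE^{-l}$ for all $l$. Then for $|r|\leq E$ and all $l,n$,
\begin{equation}\label{est3}
\Big|\nabla^l_{u,r}\int d(\omega)\,e^{-i\omega u\pm i\alpha r}\,d\omega\Big|\leq C_{l,n}\,E^{l+1}(E|u|)^{-n}.
\end{equation}
\end{Lemma}
\Proof The function $\sin(pr)/r$ and $E^{-1}$ times its $r$-derivative are bounded by $C\min(E,|r|^{-1})$.
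Together with Plancherel's theorem, this gives~\eqref{est1}. Since $|d^2p/d\omega^2|\geq m^2E^{-3}$,
van der Corput's lemma~\cite[\S VIII.1.2]{St} gives~\eqref{est2}. For $|r|\leq E$, the function
$d\,e^{\pm i\alpha r}$ satisfies the same derivative bounds as $d$, and~\eqref{est3} follows by integrating by
parts. \QED
In particular, for a smooth or sharp occupation,
\begin{equation}\label{decay}
|P_\theta|\leq C\la r\ra^{-3/2},\qquad\int|P_\theta|^2\,dt\leq C\la r\ra^{-2}.
\end{equation}
Hence $P_\theta\in L^3(\R^4)$ and $Q_\theta\in L^1(\R^4)$. The factor $1/r$ in~\eqref{wd} is harmless when
applying~\eqref{est3}. Namely, $rw_d$ is odd in $r$, so that bounds on all its derivatives near a point of the
axis $r=0$ give bounds on all derivatives of $w_d$ as a function on $\R^4$.

Finally, we need three sign properties of the unregularized kernel.
\begin{Lemma}\label{lemvac}
There is $c>0$ such that the following holds if $v>|u|>0$ and $|uv|\leq c$. If $u<0$, then $a^\vac$, $b^\vac$ and
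$h^\vac$ are real, and
\[ (r^2b^\vac)'\geq c,\qquad h^\vac+mr\,b^\vac\leq-c. \]
If $u>0$, then $|\im b^\vac|\geq cu$.
\end{Lemma}
\Proof Set $z=|uv|$ and denote $z$-derivatives by a dot. For $u<0$ we have
$T_\beta=m_\beta K_1(m_\beta\sqrt z)/(8\pi^3\sqrt z)$. This function of $z$ is positive, decreasing and convex, and
it satisfies $4z\ddot T_\beta+8\dot T_\beta=m_\beta^2T_\beta$. Using $b^\vac=2|u|\sum\rho_\beta\dot T_\beta$ and
$2r|u|=z+u^2$, we get
\begin{gather*}
(r^2b^\vac)'=r|u|\sum\rho_\beta\Big(\frac{m_\beta^2}2\,T_\beta+2u^2\ddot T_\beta\Big)
\geq\frac14\sum\rho_\beta m_\beta^2\,zT_\beta,\\
h^\vac+mr\,b^\vac\leq m\sum\rho_\beta\,(T_\beta+z\dot T_\beta)
=-\frac m{16\pi^3}\sum\rho_\beta m_\beta^2\,K_0(m_\beta\sqrt z).
\end{gather*}
As $z\to0$, we have $zT_\beta\to1/(8\pi^3)$ and $K_0\to\infty$. For $u>0$ we have
$\im T_\beta=m_\beta J_1(m_\beta\sqrt z)/(16\pi^2\sqrt z)$, whose derivative at $z=0$ is $-m_\beta^4/(256\pi^2)$. \QED

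\section{Oscillating Tails and Sharp Occupations}\label{sec4}
A small tail at a very high energy produces a wave which leaves $h$ almost unchanged, but makes $a$ and $b$
oscillate with an amplitude of our choice. Since only frequencies of one sign occur, the shape of the oscillation
must be the boundary value of a holomorphic function. In this section we show that we may work directly with
the averages over such oscillations.

\begin{Def}
A {\bf profile} is a bounded measurable function $\Gamma:\R\times S^1\to\C$ of compact support, with
$\Gamma(-u,\bar z)=\overline{\Gamma(u,z)}$, having the following property. Each $\Gamma(u,\cdot)$ either vanishes
identically, or it is the boundary function of a conformal map which fixes the origin and takes the unit disc
onto a domain bounded by finitely many line segments. For a smooth occupation $\theta$ we set
\begin{equation}\label{avg}
\Phi_{\theta,\Gamma}(u,v)=\mathbb E\;\Phi\Big(a+\frac{\Gamma(u,z)}r,\ b-\frac{\Gamma(v,z')}r,\ h\Big),
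\end{equation}
where $z$ and $z'$ are independent and uniformly distributed on $S^1$.
\end{Def}
The function~\eqref{avg} has the symmetries~\eqref{symm}. Whenever we define $\Gamma$ on an interval $J$, it is
understood to be defined on the \emph{mirror interval} $-J$ by symmetry.

The distribution of a nonzero $\Gamma(u,z)$ is a harmonic measure and thus has no atoms. We shall use two conformal
maps. Let $\Diamond$ be the open square with vertices $\pm1,\pm i$. Let $\kappa_0$ and $\kappa_1$ map the unit disc onto
$\Diamond$ and $\Diamond\setminus[\frac12,1]$, respectively, fixing the origin with positive derivative. The value
$\kappa_1(z)$ lies on the \emph{slit} $[\frac12,1]$ with positive probability. On $\partial\Diamond$, both harmonic measures
have a bounded density, as one sees by comparison with half planes. Consequently,
\begin{equation}\label{strip}
\mathbb P\big(\kappa_i(z)\in\partial\Diamond\cap\Sigma\big)\leq C\eta
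\end{equation}
for every strip $\Sigma\subset\C$ of width $\eta$ which contains the origin or makes an angle of at most $\pi/8$ with the
real axis.

For a finite measure on the plane, $\|\cdot\|_*$ denotes the norm dual to $C^1_b(\R^2)$. For a six-component function
$\Phi$, we let $\|\Phi\|_*$ be the sum of these norms of the measures $\la x\ra^{-5}\Phi^{X,Y,Z}d\mu$ and
$\Phi^{U,V,W}d\mu$, and similarly for six-component measures. Convergence in this norm implies that both kernels
converge in $\mathcal S'$ and that $\hat Q$ converges locally uniformly. By~\eqref{align}, the weighted components of
$\Phi$ are bounded by a multiple of
\[ \G=|h|\,(|a|+|b|)\,\big(\la x\ra^{-5}+|h|+\sqrt{|ab|}\big). \]
By~\eqref{decay}, at the argument appearing in~\eqref{avg} we have
\begin{equation}\label{major}
r^2\G\leq C\la r\ra^{-3/2}\,(1+|\Gamma(u,z)|)^{3/2}\,(1+|\Gamma(v,z')|)^{3/2}.
\end{equation}
It is essential that the exponent $3/2$ is smaller than two.

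\begin{Prp}\label{prposc}
Let $\theta$ be a smooth occupation and $\Gamma$ a profile which vanishes for $u$ outside a compact set $I=-I$.
Then there are smooth occupations $\theta^l$, which agree with $\theta$ on $[0,l]$, such that as $l\to\infty$,
\begin{description}
\item[(i)] $\|\Phi_{\theta^l}-\Phi_{\theta,\Gamma}\|_*\to0$;
\item[(ii)] $P_{\theta^l}\to P_\theta$ locally uniformly with all derivatives on $\{u,v\notin I\cup\{0\}\}$;
\item[(iii)] the scalar components $h$ converge pointwise for $r\neq0$.
\end{description}
\end{Prp}
\Proof Let $\Psi(x,a,b,h)$ be a \emph{continuous} function with $|\Psi|\leq C\G$. We define $\Psi_\theta$ and
$\Psi_{\theta,\Gamma}$ as for $\Phi$.

\emph{Step 1: Positivity.} We approximate $\Gamma$ in $L^{3/2}(\R\times S^1)$ by polynomials
$-\sum_{n=1}^{n_0}f_n(u)z^n$. Here the $f_n$ are smooth, are supported in a small neighborhood of $I$, vanish near
$u=0$ and satisfy $f_n(-u)=\overline{f_n(u)}$. We use the convention $f(u)=\int\hat f(\omega)e^{-i\omega u}d\omega$.
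For $\tau\geq1$, the Fourier transform of $f_ne^{in\tau u^3}$ is real. By van der Corput's lemma for
$|\omega|\leq C\tau$ and integration by parts for $|\omega|\geq C\tau$, it is bounded in absolute value by
$\tau^{-1/2}\phi(|\omega|/\tau)$, where $\phi$ is decreasing, decays rapidly and is independent of $\tau$.

Choose an even $\psi_0\in C_0^\infty(\R)$ with $\hat\psi_0\geq1_{[-2,2]}$, and set
$\psi(u)=\phi(0)\psi_0(u)+\sum_{i\geq1}2^i\phi(2^i)\psi_0(2^iu)$. Then $\psi\in C_0^\infty$ and
$\hat\psi(\omega)\geq\phi(|\omega|)$. Hence the functions
\[ f_n^+(u)=f_n(u)\,e^{in\tau u^3}+\tau^{1/2}\psi(\tau u) \]
have non-negative Fourier transforms. Set $\Gamma^+=-\sum f_n^+z^n$. The substitution $z\to ze^{-i\tau u^3}$ does not
affect the average~\eqref{avg}, and $\tau^{1/2}\psi(\tau u)\to0$ in $L^{3/2}$ as $\tau\to\infty$. So after this substitution,
$\Gamma^+$ is as close to $\Gamma$ in $L^{3/2}$ as we wish. By~\eqref{major} and dominated convergence, there is a sequence of
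such $\Gamma^+$, with supports shrinking to $I\cup\{0\}$, for which $\Psi_{\theta,\Gamma^+}\to\Psi_{\theta,\Gamma}$ in $L^1(d\mu)$.

\emph{Step 2: The tail.} Fix $\Gamma^+$ and set $F(u)=-\Gamma^+(u,e^{-i\Lambda u})$. Choose
$\zeta\in C_0^\infty((0,\infty),[0,1])$ equal to one on $[\frac12,n_0+1]$, and add the tail
\[ d(\omega)=\omega^{-1}\zeta(\omega/\Lambda)\,\hat F(\omega)\geq0. \]
Its norms in $L^1$, $L^2$, $L^\infty$ and $BV$ are $O(\Lambda^{-1})$, so that for large $\Lambda$ we obtain a smooth occupation
$\theta^\Lambda$. Lemma~\ref{lemest} gives
\begin{equation}\label{wbounds}
|w_d|\leq C\min\big(1,\ \Lambda^{-1}|r|^{-1},\ \Lambda^{1/2}|r|^{-3/2}\big),\quad
|\nabla w_d|\leq\frac C{|r|},\quad\int(|w_d|^2+|\nabla w_d|^2)\,dt\leq\frac C{r^2}.
\end{equation}
The two terms on the right of~\eqref{wd} are convolutions of $F$ with kernels to which~\eqref{est3} applies.
Hence, if $r$ is bounded and $u,v$ stay away from the support of $\Gamma^+$, then $w_d$ and its derivatives are
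$O(\Lambda^{-n}\la t\ra^{-n})$ for every $n$. Moreover, since $\alpha=O(\Lambda^{-1})$ on the support of $d$,
\[ 2\partial_uw_d=\frac{\Gamma^+(u,e^{-i\Lambda u})}r+o(1),\qquad2\partial_vw_d=-\frac{\Gamma^+(v,e^{-i\Lambda v})}r+o(1) \]
locally uniformly in $\{r\neq0\}$. The pair $(e^{-i\Lambda u},e^{-i\Lambda v})$ equidistributes on the torus. Therefore
$\Psi_{\theta^\Lambda}\to\Psi_{\theta,\Gamma^+}$ weakly on compact subsets of $\{r\neq0\}$.

No mass is lost at the axis, because $r^2\G$ is bounded uniformly in $\Lambda$. None is lost for bounded $r$ and large $t$,
because there $w_d$ decays rapidly and $P_\theta\in L^3$. Finally, \eqref{decay} and~\eqref{wbounds} show that the integral
of $\G\,d\mu$ over $\{|r|\geq r_0\}$ is at most $Cr_0^{-1/2}+C\Lambda^{-1}\log\Lambda$. By the Arzel\`a-Ascoli theorem,
$\Psi_{\theta^\Lambda}d\mu\to\Psi_{\theta,\Gamma^+}d\mu$ in the norm $\|\cdot\|_*$.

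\emph{Step 3: The discontinuity.} The function $\Phi$ is continuous outside the set
$\mathcal N=\{D=0,\ (X,Y,Z)\neq0\}$. We claim that for almost every $(u,v)$, the argument in~\eqref{avg} lies in
$\mathcal N$ with probability zero. We may assume that $h,X,Y,D$ are nonzero for $P_\theta$, as these functions are
analytic and nonzero at the origin. For fixed $(b,h)$ with $Y\neq0$, the set $\{a\,|\,D=0\}$ is a parabola, which meets
every segment in at most two points. The same holds with the roles of $a$ and $b$ exchanged. If $\Gamma(u,\cdot)$ or
$\Gamma(v,\cdot)$ vanishes, this proves the claim. Otherwise it shows that almost surely $D=0$ implies $X=Y=0$, and thus
$Z=0$.

Let $\Pi$ be the vector $(X,\dots,W)$ with the weights used in $\|\cdot\|_*$, and set $\chi_n=\min(1,n|D|)$. The functions
$\chi_n1_{\{D>0\}}\Pi$ are continuous. They differ from $1_{\{D>0\}}\Pi$ by at most the continuous functions
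$\Psi^n=(1-\chi_n)\min(C\G,|\Pi|)$. By the claim, $\int\Psi^n_{\theta,\Gamma}\,d\mu\to0$ as $n\to\infty$. We apply
Steps~1 and~2 to these countably many continuous functions and take a diagonal sequence. \QED

Fractional occupation numbers can be removed by occupying the states at random.
\begin{Prp}\label{prpsharp}
Let $\theta$ be a smooth occupation which equals one on $[0,E_0]$, where $E_0>m$. Then there are sharp occupations
$\theta^n$, equal to one on $[0,E_0]$, such that $P_{\theta^n}\to P_\theta$ uniformly with all derivatives and
$\|\Phi_{\theta^n}-\Phi_\theta\|_*\to0$.
\end{Prp}
\Proof We treat each sea separately. Let $\theta$ be supported in $[0,E]$, and divide $[E_0,E]$ into $n$ equal intervals
$I_i$. Replacing $\theta$ by its mean value $\bar\theta_i$ on each $I_i$ causes an error which is $O(n^{-1})$ in $L^2$ and
$O(1)$ in $BV$. By Lemma~\ref{lemest}, its effect on $P_\theta$ tends to zero in $L^3$.

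Now occupy the $I_i$ independently with probabilities $\bar\theta_i$. Let $P_i$ be the contribution of $I_i$ when fully
occupied, and set $\mathfrak s^2=\sum|P_i|^2$. Expanding the fourth moment of a sum of independent centered variables, we
find that the resulting error $\Delta P$ satisfies $\mathbb E|\Delta P|^3\leq C\mathfrak s^3$ pointwise. Lemma~\ref{lemest} gives
\[ \mathfrak s\leq C\min\big(n^{-1/2}\la r\ra^{-1},\ n^{1/2}\la r\ra^{-3/2}\big),\qquad\int\mathfrak s^2\,dt\leq C\la r\ra^{-2}. \]
Hence $\mathbb E\|\Delta P\|_{L^3}^3\leq Cn^{-1/2}\log n$, and we can choose the $\theta^n$ such that
$P_{\theta^n}\to P_\theta$ in $L^3(\R^4)$. Since the Fourier transforms are supported in a fixed compact set, all derivatives
converge uniformly. As $D\neq0$ almost everywhere, $\Phi_{\theta^n}\to\Phi_\theta$ almost everywhere. Finally, the
$\M_{\theta^n}$ are uniformly bounded and $|Q_{\theta^n}|\leq C|P_{\theta^n}|^3$, so that the weighted components converge in
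$L^1(d\mu)$. \QED

\section{The Prepared Lines}\label{sec5}
In Sections~\ref{sec5}--\ref{sec8} we fix an admissible pair $\T=(\tM,\tilde Q)$. For small $\delta>0$ we shall construct a
smooth occupation $\theta$ and a profile $\Gamma$ supported in $|u|\leq\delta$ such that $\Phi_{\theta,\Gamma}\to\T$ as
$\delta\searrow0$. The plan is to cover a neighborhood of the light cone by cells of size $\delta$ and to match the moments
of order less than $s$ in each cell, one level after the other. Correcting one level causes large errors at the higher
levels. But all errors are bounded by powers of $\delta^{-1}$ which do not depend on $s$, so that in the end they are beaten
by the Taylor remainder $\delta^s$.

\begin{Lemma}\label{lemtarget}
There are smooth pairs $\T_\delta$, having the same symmetries as $\T$, such that $\T_\delta\to\T$ in $\mathcal S'$,
$\T_\delta=\T$ for $|u|,|v|\geq\delta$, and $|\T_\delta|\leq\delta^{-C}\la\xi\ra^C$.
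\end{Lemma}
\Proof Let $n\geq1$ bound the order of $\T$. Choose a smooth, even and rotation invariant cutoff $\eta$, which equals one
within Euclidean distance $\delta/4$ of the light cone, vanishes beyond the distance $\delta/2$, and satisfies
$|\nabla^l\eta|\leq C_l\delta^{-l}$. Set $\T_\delta=(1-\eta)\T+(\eta\T)*\phi$, where $\phi$ is a radial mollifier of radius
$\delta^{n+1}$. For a Schwartz function $\psi$, we have $(\T_\delta-\T)(\psi)=\T(\eta\,(\phi*\psi-\psi))=O(\delta)$. The other
properties are clear. \QED

We shall choose parameters $\lambda=\delta^{-\nu_0}$ and $L_j=\delta^{-\nu_j}$ $(j=1,2,3)$, fixing large exponents
$\nu_0,\nu_1,\nu_2,\nu_3$ and finally $s$, in this order. Up to the end of Section~\ref{sec8} we use the following convention.
\begin{quote}
$f\lesssim f'$ and $f=O(f')$ mean that $|f|\leq\delta^{-C}f'$ for all $\delta<\delta_0$. The threshold $\delta_0$ may depend on
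all exponents and on $s$. The constant $C$ may depend only on $\T$ and on the exponents \emph{already fixed}. We write
$f\asymp f'$ if $f,f'\geq0$ and $f\lesssim f'\lesssim f$.
\end{quote}
The exponent $\nu_0$ will be fixed only after Lemma~\ref{lemtan}. Until then, a term $O(\lambda^{-c})$ with $c>0$ can be made
smaller than any given power of $\delta$.

\subsection{Cells and Moments}
Set $i_0=\lceil\delta^{-3/2}\rceil$ and $R=(4i_0-1)\delta$, so that $R$ is about $4\delta^{-1/2}$. We introduce the regions
\[ \Omega_0=\{|u|,|v|\leq\delta,\ t>0\},\qquad\Omega_0^+=\Omega_0\cap\{r>0\},\qquad\Omega_1=\{|u|\leq\delta<v\leq R\}. \]
With $\Delta=(\Phi_{\theta,\Gamma}-\T_\delta)\,d\mu$, the errors to be compensated are the measures
\begin{align*}
\E_0&=\Delta^Y|_{\Omega_1},&\E_1&=\big(\Delta^Z|_{\Omega_1\cup\Omega_0^+},\ \Delta^V|_{\Omega_1}\big),\\
\E_2&=\big(\Delta^X|_{\Omega_1\cup\Omega_0},\ \Delta^W|_{\Omega_1\cup\Omega_0^+}\big),&\E_3&=\Delta^U|_{\Omega_1\cup\Omega_0}.
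\end{align*}
On the set where $\min(|u|,|v|)\leq\delta$ and $\max(|u|,|v|)\leq R$, every component of $\Delta$ is a sum of images of these
measures under the symmetries~\eqref{symm}. Note that in $\Omega_0$ the components $Y$ and $V$ are counted, via the
reflection $r\to-r$, at the levels two and three. We call a measure $\E$ \emph{negligible} if
\[ |\E(\psi)|\leq(\delta^{s-C}+C\delta)\,\|\psi\|_{C^s} \]
for small $\delta$, with $C$ independent of $s$.

Let $K=[-1,1]\times[-1,3]$, and let $G$ be an $s\times s$ grid in $[-\frac34,-\frac14]\times[\frac32,\frac52]$. The
\emph{cells} $\delta(K+(0,4i))$, $0\leq i<i_0$, cover $\Omega_0\cup\Omega_1$. The points of the grids $\delta(G+(0,4i))$ are
called \emph{sites}. They lie in $\Omega_1$, on the spacelike side of the light cone.

\begin{Lemma}\label{lemmom}
Let $\mathbf e_1,\dots,\mathbf e_l$ span $\R^n$. There are $\eta_s,C_s>0$ with the following property. Suppose that for every
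$\iota=(x,i,\sigma)\in G\times\{1,\dots,l\}\times\{\pm1\}$ we are given $x_\iota\in K$ and $\mathbf v_\iota\in\R^n$ with
$|x_\iota-x|+|\mathbf v_\iota-\sigma\mathbf e_i|<\eta_s$. Then for every $\R^n$-valued measure $\E$ on $K$ there are weights
$0\leq\tau_\iota\leq C_s|\E|(K)$ such that $\E+\sum\tau_\iota\mathbf v_\iota\delta_{x_\iota}$ annihilates all polynomials of degree
less than $s$.
\end{Lemma}
\Proof A polynomial of degree less than $s$ which vanishes on $G$ is zero. Hence the functionals
$\sigma\mathbf e_i\delta_x$ span the dual of the space of $\R^n$-valued polynomials of degree less than $s$, and their convex
hull contains a ball around the origin. After a small perturbation, it still contains the ball of half the radius. \QED
We apply this lemma in every cell after rescaling. If $\E$ has total variation $\lesssim1$, then $\tau_\iota\lesssim1$, and by
Taylor's formula the corrected measure is negligible.

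\subsection{The Choice of the Occupation}
We set
\[ H=\lambda^{2/3},\qquad N=\lambda^{1/20},\qquad\mathcal B=\{1\pm i\lambda^{-4},\ -1\pm2i\lambda^{-4}\}, \]
and let $n_\lambda$ be the power of two in $(\frac12\lambda^{1/2},\lambda^{1/2}]$. To every site we assign a block of
$2n_\lambda+24$ equidistant lines $\{u=u_\iota\}$ with spacing $\lambda^{-3/4}$. As the number of sites is $\lesssim1$, we can
arrange that any two lines are at least $\lambda^{-3/4}$ apart and that each line has distance $\lesssim\lambda^{-1/4}$ from
its site. In particular, $-\frac45\delta\leq u_\iota\leq-\frac15\delta$. Let $r_\iota$ be the radius at which the line has the
same $v$-coordinate as its site. We denote the real function $r^2b^\vac$ along the line by $q(r)$.

To every line we assign a sign $\sigma$ and five coefficients $c_{-1},\dots,c_3$. Those not mentioned below are zero.
\begin{itemize}
\item The first $2n_\lambda$ lines of a block are \emph{flat lines}. According to Rudin and Shapiro~\cite{Ru}, there are signs
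$\sigma_1,\dots,\sigma_{n_\lambda}$ with $|\sum\sigma_le^{il\varphi}|\leq\sqrt{2n_\lambda}$ for all real $\varphi$. We give the flat
lines these signs, followed by their negatives, and set
\begin{equation}\label{cflat}
c_0=i\sigma H,\qquad c_{-1}=N\,(q(r_\iota)-i\sigma H).
\end{equation}
\item The other lines are \emph{tangent lines}. They are labeled by a level $j\in\{1,2,3\}$, a number $B\in\mathcal B$ and a
sign $\sigma$. With $\epsilon=\re B=\pm1$, we determine $c_1,c_3,c_2,c_0$ from
\begin{equation}\label{ctan}
\begin{gathered}
c_1=-i\epsilon\sigma\lambda^{-1},\qquad6c_3=-i\epsilon\sigma\lambda^{-3},\qquad
2c_2+6c_3r_\iota=(\epsilon B-1)\,q'(r_\iota)/r_\iota,\\
q(r_\iota)-c_0+c_2r_\iota^2+2c_3r_\iota^3=r_\iota^2B.
\end{gathered}
\end{equation}
Thus $c_0=O(1)$, whereas $\im c_0$, $c_2$ and $c_3$ are $O(\lambda^{-3})$.
\end{itemize}
These coefficients refer to the following solutions of $4\partial_u\partial_vF+m^2F=0$,
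\[ F_k(u,v)=\Big(\frac v2\Big)^k\sum_{n=0}^\infty\frac{k!\,(-m^2uv/4)^n}{n!\,(n+k)!}\quad(k\geq0),\qquad F_{-1}(u,v)=F_1(v,u). \]

\begin{Prp}\label{prpprep}
There is a smooth occupation $\theta$, equal to one on $[0,\lambda]$ and supported in $[0,4\lambda]$, with the following
properties.
\begin{description}
\item[(i)] For $\delta\leq|u|,|v|\leq R$, every derivative of $P_\theta-P$ tends to zero faster than any power of $\delta$.
\item[(ii)] For $|u-u_\iota|\leq\lambda^{-21/20}$ and $\delta\leq v\leq R$, up to an error $O(\lambda^{-40})$ in $C^3$,
\[ (a,b,h)=(a,b,h)^\vac+(2\partial_uw,2\partial_vw,mw),\qquad w=\frac1r\sum_{k=-1}^3c_k\,F_k(u-u_\iota,v-u_\iota). \]
\item[(iii)] The same holds near the mirror line, with $u_\iota$ replaced by $-u_\iota$ and $c_k$ by $(-1)^{k+1}\bar c_k$.
\end{description}
\end{Prp}
\Proof Let $\chi$ be a smooth function with values in $[0,1]$ which equals $1$ on $[0,1]$, equals $\frac12$ on $[2,3]$ and
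vanishes on $[4,\infty)$. Since the powers $y^l$ are linearly independent, there are
$\varphi_k\in C_0^\infty((m^2/6,m^2/4))$ such that
\[ \int\varphi_k(y)\,y^l\,dy=\mathfrak m_k\,\delta_{kl}\quad\text{for }|l|\leq1000,\qquad
\mathfrak m_{-1}=-\frac2{m^2},\quad\mathfrak m_k=2\,i^{k+1}k!\quad(k\geq0). \]
We start from $\theta_\beta(\omega)=\chi(\omega/\lambda)$ and add the tail
\[ d(\omega)=2\re\sum_{k=-1}^3\lambda^{k+1}\,\Big|\frac{d\alpha}{d\omega}\Big|\,\varphi_k(\lambda\alpha)
\sum_\iota c_{k,\iota}\,e^{i\omega u_\iota}. \]
It is supported in $[2\lambda,3\lambda]$, and
$|d|\leq C\sum_k\lambda^{k-1}|\sum_\iota c_{k,\iota}e^{i\omega u_\iota}|$. By the choice of the signs, the coefficients $c_0$ of
the flat lines contribute $O(\lambda^{-1}H\lambda^{1/4})=O(\lambda^{-1/12})$. The coefficients $c_{-1}$ contribute
$O(\lambda^{-2}NH\lambda^{1/2})$, and the tangent lines contribute $O(\lambda^{-1})$. Hence $|d|$ is small, and we obtain an
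occupation.

Applying~\eqref{est3} to a dyadic decomposition of $1-\chi(\omega/\lambda)$, we see that the effect of the cutoff is smaller than
any power of $\delta$ in all the regions considered. The same is true for the summand of $d$ with phase
$e^{\pm i\omega u_\iota}$, unless $u$ or $v$ is within $\frac12\lambda^{-3/4}$ of $\pm u_\iota$. This proves~(i). It also shows
that in~(ii) only the phase $e^{i\omega u_\iota}$ and the first term on the right of~\eqref{wd} matter.

Set $u'=u-u_\iota$ and $v'=v-u_\iota$. Since $\omega u'+\alpha r=m^2u'/(2\alpha)+\alpha v'/2$, the coefficient of $c_k$ in $rw_d$ is
\begin{multline*}
\frac{\lambda^k}{2i}\int\varphi_k(y)\exp\Big(-\frac{im^2\lambda u'}{2y}-\frac{iyv'}{2\lambda}\Big)dy\\
=\frac{\lambda^k}{2i}\sum_{n,l\geq0}\frac{(-im^2\lambda u'/2)^n}{n!}\,\frac{(-iv'/2\lambda)^l}{l!}\int\varphi_k(y)\,y^{l-n}\,dy.
\end{multline*}
The terms with $|l-n|\leq1000$ add up to $F_k(u',v')$. For complex $u',v'$ with $|\lambda u'|,|v'/\lambda|\leq2\lambda^{-1/20}$, the
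other terms are bounded by $C\lambda^{k-50}$. As $|c_k|\lambda^k\lesssim\lambda$, Cauchy's estimates give~(ii). Part~(iii) follows
in the same way from the conjugate summand, because $\bar{\mathfrak m}_k=(-1)^{k+1}\mathfrak m_k$. \QED

From now on $\theta$ is this occupation. By~\eqref{est1}, $|P_\theta|\leq C\lambda^3$ everywhere.

\section{The Flat Layers}\label{sec6}
The component $Y$ does not depend on $a$. In $\Omega_1$ the profile can therefore only switch it on or off. We first switch it
off everywhere by a large oscillation. Then we switch it on again in parts of the \emph{flat layers}
$|u-u_\iota|\leq\lambda^{-21/20}$ around the flat lines. In these layers $Y$ is large, and $D$ is positive only near the site.

\begin{Lemma}\label{lemflat}
Consider the part of a flat layer in $\Omega_1$, and let $a$ be changed by at most $1/r$. Then $\sigma Y\asymp H$ and
\[ |r-r_\iota|\leq N^{-1}\quad\Longrightarrow\quad D>0\quad\Longrightarrow\quad|r-r_\iota|\lesssim N^{-1/2}. \]
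In the corresponding part of the mirror layer, $D\leq0$.
\end{Lemma}
\Proof The function $w$ in Proposition~\ref{prpprep} is $O(NH)$ in $C^2$, and $NH\lambda^{-21/20}=\lambda^{-1/3}$. Up to errors
$O(\lambda^{-1/3})$ we may thus evaluate it on the line $u=u_\iota$. This gives
\[ b=\frac{q(r)-i\sigma H}{r^2},\qquad h=h^\vac+\frac{i\sigma mH}r,\qquad a=a^\vac+\frac{c_{-1}}r+i\sigma H\Big(\frac1{r^2}-m^2\Big). \]
Hence $Y=-2\sigma H\,(h^\vac+mrb^\vac)/r^2+O(H\lambda^{-1/3})$, and Lemma~\ref{lemvac} yields $\sigma Y\asymp H$.

By~\eqref{cflat}, the changed value of $a$ can be written as $Nrb+y+a_1$ with the real number $y=N(q(r_\iota)-q(r))/r$. Here
$a_1$, like $b$ and $h$, has real part $O(1)$ and imaginary part $O(H)$. Therefore,
\[ Z=-y\im b+O(H),\qquad X=NrY-2y\im h+O(H). \]
Lemma~\ref{lemvac} gives $|y|\asymp N|r-r_\iota|$. If $|r-r_\iota|\leq N^{-1}$, then $D=NrY^2+O(H^2)>0$. If $D>0$, then
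$Z^2<XY\lesssim NH^2$, and thus $|y|\lesssim N^{1/2}$.

In the mirror layer, $c_0$ is the same and $c_{-1}$ is conjugated. Hence $\re(a\bar b)+|h|^2=-NH^2r^{-3}+O(H^2)<0$,
and~\eqref{align} shows that $D\leq0$. \QED

\begin{Prp}\label{prp0}
Let $L_0=\lambda^{20}$. There is a profile supported in $|u|\leq\delta$, with $\Gamma(u,\cdot)\in\{\kappa_0,L_0\kappa_0\}$ for
all $|u|\leq\delta$, for which $\E_0$ is negligible.
\end{Prp}
\Proof We begin with $\Gamma=L_0\kappa_0$ on $[-\delta,\delta]$. In $\Omega_1$ the argument $b$ in~\eqref{avg} is unchanged.
By~\eqref{align}, $D>0$ forces $\kappa_0(z)$ into a strip through the origin of width
$\lesssim\lambda^3L_0^{-1}+\lambda^3(L_0|b|)^{-1/2}$. As $|Y|\leq2|b||h|$, the estimate~\eqref{strip} gives
$|\Phi^Y_{\theta,\Gamma}|\lesssim\lambda^{-2}$. Consequently, $\E_0$ has total variation $\lesssim1$, with an exponent independent
of $\nu_0$. Lemma~\ref{lemmom} provides weights $0\leq\tau_{x,\sigma}\lesssim1$, indexed by the sites and the signs, such that
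$\E_0+\sum\sigma\tau_{x,\sigma}\delta_x$ is negligible.

For given $(x,\sigma)$, we now replace $L_0\kappa_0$ by $\kappa_0$ for $u$ in a subset of the $n_\lambda$ flat layers with this site
and sign. By Lemma~\ref{lemflat}, the new contribution to $\E_0$ is $\sigma$ times a positive measure supported within a
distance $\lesssim N^{-1/2}$ of $x$. The mirror layers contribute nothing. If the layers are used completely, the mass of this
measure is
\[ \gtrsim n_\lambda\,\lambda^{-21/20}\,HN^{-1}\gtrsim\lambda^{1/15}. \]
Hence we can choose the subset such that the mass equals $\tau_{x,\sigma}$. The resulting $\E_0$ differs from the above
negligible measure by $O(N^{-1/2})$ in the norm $\|\cdot\|_*$. This is less than $\delta$ if $\nu_0$ is large. \QED

\section{The Tangent Layers}\label{sec7}
Suppose that $a$ has a very large modulus $L$. By~\eqref{align}, $D$ can be positive only if the phases of $a$ and $b$ agree up
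to about $L^{-1/2}$. For a spread-out phase this happens with probability about $L^{-1/2}$. But if $a$ lies on a fixed ray, and
if the curve $r\mapsto b$ is \emph{tangent} to this ray, then it happens on an interval of the much larger length $L^{-1/4}$.
Thus the point of tangency dominates everything else. The ray is supplied by the slit of $\kappa_1$, and the tangency
by~\eqref{ctan}. We write $b_u(r)$ for $b$ in the coordinates $(u,r)$.

\begin{Lemma}\label{lemtan}
Consider a tangent line with labels $B$ and $\sigma$. For $|u-u_\iota|\leq\lambda^{-40}$ there is a radius $r_*(u)$ with the following
properties. The functions $r_*$ and $b_*(u)=b_u(r_*(u))$ have derivatives $O(\lambda^3)$, and
$|r_*-r_\iota|+|b_*-B|\lesssim\lambda^{-37}$. At the radius $r_*$ we have $\sigma Y\asymp\lambda^{-1}$. On the parts of the line $u$ and
of its mirror line which lie in $\Omega_1$,
\begin{equation}\label{tangent}
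\sigma\im\big(b_*\,\overline{b_u(r)}\big)\asymp\lambda^{-3}(r-r_*)^2,\qquad\big|\im\big(b_*\,b_{-u}(r)\big)\big|\gtrsim1.
\end{equation}
\end{Lemma}
\Proof Set $f=r^2b_u$. By Proposition~\ref{prpprep}, up to errors $O(\lambda^{-40})$ in $C^3$,
\[ f=q-c_0+c_2r^2+2c_3r^3,\qquad h=h^\vac+m\,(c_0/r+c_1+c_2r+c_3r^2). \]
Up to the same errors, \eqref{ctan} gives $f(r_\iota)=r_\iota^2B$ and $f'(r_\iota)=\epsilon q'(r_\iota)B$, and for all $r$ we have
$(f'/r)'=(q'/r)'+6c_3$. Since $q$ is real, it follows that for every $\tilde B=\epsilon+O(\lambda^{-4})$,
\begin{equation}\label{convex}
\im\big(\tilde B\,\overline{(f'/r)'}\big)=\sigma\lambda^{-3}+O(\lambda^{-4}).
\end{equation}
Now $f''=r(f'/r)'+f'/r$. Hence the function $\im(f\overline{f'})$ has the value $O(\lambda^{-40})$ at $r_\iota$, and its derivative there
has modulus $\asymp\lambda^{-3}$. Its second derivative and its $u$-derivative are $O(1)$. It therefore has a simple zero $r_*(u)$ with
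the asserted bounds.

The function $\zeta=\im(b_*\bar f)$ satisfies $\zeta(r_*)=\zeta'(r_*)=0$, and $\sigma(\zeta'/r)'\asymp\lambda^{-3}$ by~\eqref{convex}.
Integrating twice gives the first relation in~\eqref{tangent}. Next, $\im h=-m\epsilon\sigma\lambda^{-1}+O(\lambda^{-3})$, so that
$Y=2m\sigma\lambda^{-1}+O(\lambda^{-3})$ at $r_*$. On the mirror line, $b=O(1)$ and $\im b=\im b^\vac+O(\lambda^{-3})$. Since
$b_*=\epsilon+O(\lambda^{-4})$, the last part of Lemma~\ref{lemvac} gives the second relation. \QED

We now fix $\nu_0$. From here on, powers of $\lambda$ are absorbed into the symbol $\lesssim$. We apply the next proposition
successively for $j=1,2,3$, starting from the profile of Proposition~\ref{prp0}.

\begin{Prp}\label{prpj}
Suppose that the previous steps have made $\E_0,\dots,\E_{j-1}$ negligible. If $L=L_j\geq\lambda^{20}$ is a sufficiently large power of
$\delta^{-1}$, then $\Gamma$ can be modified near the tangent lines of level $j$ in such a way that $\E_0,\dots,\E_j$ are negligible.
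\end{Prp}
\Proof For a tangent line of level $j$, let $x_\iota$ be its point of radius $r_*(u_\iota)$, and set $b_\iota=b_*(u_\iota)$. We define
\[ \mathbf v_\iota=\sigma\,(1,-b_\iota)\ \text{ if }j=1,\qquad\mathbf v_\iota=\sigma\,(1,b_\iota)\ \text{ if }j=2,\qquad
\mathbf v_\iota=\sigma b_\iota\ \text{ if }j=3. \]
After multiplying the imaginary parts by $\lambda^4$, the $b_\iota$ tend to $1\pm i$ and $-1\pm2i$ as $\delta\searrow0$. These four points
are not collinear, so that Lemma~\ref{lemmom} applies. The total variation of $\E_j$ is $\lesssim1$. Hence there are weights
$0\leq\tau_\iota\lesssim1$ for which $\E_j+\sum\tau_\iota\mathbf v_\iota\delta_{x_\iota}$ is negligible. We redefine the profile by
\begin{equation}\label{newprofile}
\Gamma(u,z)=L\,e(u)\,\kappa_1(z),\qquad e=\frac{b_*}{|b_*|},\qquad\text{for }u\in J_\iota=[u_\iota,u_\iota+\ell_\iota],
\end{equation}
with lengths $\ell_\iota\lesssim\ell:=L^{1/4-j/2}$ to be determined. For large $\nu_j$, Lemma~\ref{lemtan} applies on $J_\iota$. It suffices to
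show that, up to errors $O(L^{-1/4})$ in the norm $\|\cdot\|_*$, this adds $\sum\tau_\iota\mathbf v_\iota\delta_{x_\iota}$ to $\E_j$ and leaves
the lower levels unchanged. The old contributions of the modified region are $O(\ell)$, so we only need to consider the new ones.

\emph{Step 1: The resonance.} Let $(u,v)\in\Omega_1$ with $u\in J_\iota$, and suppose that $\kappa_1(z)=\varrho$ lies on the slit. The first
argument in~\eqref{avg} is $\varrho Le/r+O(1)$. By~\eqref{tangent}, $\sigma Z$ is the sum of a term $\asymp L(r-r_*)^2$ and a term $O(1)$.
If $D>0$, then $Z=O(L^{1/2})$, and hence $|r-r_*|\lesssim L^{-1/4}$. In this range,
\[ b=b_\iota+O(L^{-1/4}),\qquad\sigma Y\asymp1,\qquad X=\frac{\varrho L}{r|b_*|}\,\big(Y+O(L^{-1/4})\big), \]
so that $XY\asymp L$. Therefore the set $\{r\,|\,D>0\}$ contains an interval around $r_*$ of length $\asymp L^{-1/4}$. On the outer half of
this interval, $\sigma Z\asymp L^{1/2}$.

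Let $\phi$ be the function $\sigma Z$ if $j=1$, the function $\sigma X$ if $j=2$, and the function $\sigma Z\varrho L/(r|b_\iota|)$ if $j=3$. The
formulas for $V$, $W$ and $U$ show that on $\{D>0\}$ the components of level $j$ are equal to
\[ \phi\,\mathbf v_\iota+O(L^{j/2-1/4}). \]
Moreover, $|\phi|\lesssim L^{j/2}$ and $\phi\geq-O(L^{(j-1)/2})$ on this set, whereas $\phi\asymp L^{j/2}$ on the outer half of the above
interval. Hence
\[ \int_{\{D>0\}}\phi\,r^2\,dv\asymp L^{j/2-1/4}=\ell^{-1}, \]
uniformly in $u$ and $\varrho$. We can thus choose $\ell_\iota\lesssim\ell$ such that the integral of this quantity over $u\in J_\iota$ and over the
slit is equal to $\tau_\iota$. The contribution to $\E_j$ then is $\tau_\iota\mathbf v_\iota\delta_{x_\iota}+O(L^{-1/4})$. The contribution to the lower
levels is $O(L^{-1/2})$.

\emph{Step 2: The rest of $\Omega_1$.} For $u\in\pm J_\iota$ we have $|b|\gtrsim1$. This follows from~\eqref{tangent}, except close to $r_*$,
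where $b$ is close to $B$. By~\eqref{align} and~\eqref{strip}, the probability that $D>0$ and $\kappa_1(z)\in\partial\Diamond$ is
$O(L^{-1/2})$. The resulting contribution to the levels up to $j$ is $O(\ell L^{j/2}L^{-1/2})=O(L^{-1/4})$. On the mirror intervals, the slit
has the direction $\bar e$. There the second relation in~\eqref{tangent} gives $|Z|\gtrsim L$, so that $D<0$.

\emph{Step 3: The region $\Omega_0$.} Here both $a$ and $b$ oscillate. We set $\tilde a=ra+\Gamma(u,z)$ and $\tilde b=rb-\Gamma(v,z')$.
By~\eqref{align}, $D>0$ implies
\begin{equation}\label{align2}
|\im(\tilde a\,\overline{\tilde b})|\leq2\,|rh|\,|\tilde a\tilde b|^{1/2},\qquad\re(\tilde a\,\overline{\tilde b})>-|rh|^2.
\end{equation}
We first show that two slits never resonate. Suppose that $\Gamma(u,z)$ and $\Gamma(v,z')$ both lie on slits, with directions $e$ and $e'$,
coming from this or an earlier step. Their moduli are at least $\lambda^{20}/2$, whereas $|P_\theta|\leq C\lambda^3$. Hence~\eqref{align2} forces
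$|e+e'|\leq C\lambda^{-17}$. This is impossible, because $e$ and $e'$ lie within $\lambda^{-7}$ of $\mathcal B=\overline{\mathcal B}$, and the distance
from $\mathcal B$ to $-\mathcal B$ is $\lambda^{-4}$.

Let $J$ be the union of the intervals $\pm J_\iota$. Assume that $u\in J$ and $v\notin J$. Then $\tilde b=O(1)$, and~\eqref{align2} gives
\[ \big|\im\big(L^{-1}\Gamma(u,z)\,\overline{\tilde b}\big)\big|\lesssim L^{-1/2}\,|\tilde b|^{1/2}. \]
By~\eqref{strip}, the probability that this holds with $\kappa_1(z)\in\partial\Diamond$ is $\lesssim L^{-1/2}\,\mathbb E|\tilde b|^{-1/2}$. The last
expectation is bounded, because $\Gamma(v,z')$ has a bounded density on a square of size at least one, and $|\tilde b|\geq1$ on a slit. If
instead $\kappa_1(z)$ lies on the slit, then $\Gamma(v,z')$ must lie on its square and in an almost horizontal strip of width $O(L^{-1/2})$. We
conclude that $D>0$ has probability $O(L^{-1/2})$. By symmetry, the same is true if $v\in J$ and $u\notin J$. In both cases,
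\[ r^2|\Phi^Z|\lesssim L^{1/2},\qquad r^2|\Phi^X|+r^2|\Phi^W|\lesssim L,\qquad r^2|\Phi^U|\lesssim L^{3/2}. \]
The contribution to the levels up to $j$ is thus again $O(\ell L^{(j-1)/2})=O(L^{-1/4})$.

Finally, let $u,v\in J$. At least one of the two oscillations lies on its square, and by~\eqref{align2} it lies in a strip through the origin of
relative width $O(L^{-1})$. Hence $D>0$ has probability $O(L^{-1})$. Now $r^2\Phi^Z=O(L)$, and all other components of $r^2\Phi$ are $O(L^2)$.
The contribution to $\E_1$ is therefore $O(\ell^2)=O(L^{-1/2})$. The contribution to $\E_2$ and $\E_3$ is $O(\ell^2L)$. It matters only if
$j\geq2$, in which case it is $O(L^{-1/2})$. \QED

\section{The Continuum Limits in Position Space}\label{sec8}
\noindent{\em Proof of Theorem~\ref{thm1}. }
Away from the light cone, the trace-free part of the unregularized closed chain has the form $f\slashed\xi$ with a real function $f$. This
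function vanishes for spacelike $\xi$, where $a$, $b$ and $h$ are real. In our notation,
\begin{equation}\label{vacchain}
(X,Y,Z)^\vac=(fv,fu,0),\qquad D^\vac=f^2\,|uv|.
\end{equation}
Hence $\Phi$ is continuous at the values taken by $P$. For a regularization by omission of states, it follows that $\M^\varepsilon\to\M$ and
$Q^\varepsilon\to Q$ pointwise and locally boundedly away from the light cone. The symmetries~\eqref{symm} pass to the limit. Thus every limit is
admissible.

Conversely, let $\T$ be admissible. We choose $\theta$ and $\Gamma$ according to Propositions~\ref{prpprep}, \ref{prp0} and~\ref{prpj}. The
exponents $\nu_0,\dots,\nu_3$ do not depend on $s$. Hence we can choose $s$ so large that $|\E_j(\psi)|\leq C\delta\|\psi\|_{C^s}$ for
$j=0,\dots,3$. We test $\Phi_{\theta,\Gamma}-\T_\delta$ with a Schwartz function on $\R^4$. Its restrictions to the planes $(t,r\vec n)$ are bounded
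in $\mathcal S(\R^2)$, uniformly in $\vec n$. We distinguish three regions.
\begin{itemize}
\item Where $\min(|u|,|v|)\leq\delta$ and $\max(|u|,|v|)\leq R$, the difference is made up of images of the $\E_j$. Its contribution tends to zero.
\item Where $\max(|u|,|v|)>R$, we have $r^2|\Phi_{\theta,\Gamma}-\T_\delta|\leq\delta^{-C}\la x\ra^C$. Since $R\geq\delta^{-1/2}$, this is compensated by
the rapid decay of the test function.
\item In the remaining region, $\Phi_{\theta,\Gamma}=\Phi_\theta$ and $\T_\delta=(\M,Q)$. By Proposition~\ref{prpprep}~(i), the polynomials $X,\dots,W$ and
$D$ differ from their vacuum values by less than any power of $\delta$. Where $D>0$, the same is therefore true for $\Phi$. Where $D\leq0$, we
conclude from~\eqref{vacchain} that $f$ is smaller than any power of $\delta$, and hence so are $\M$ and $Q$.
\end{itemize}
Together with Lemma~\ref{lemtarget}, this shows that $\Phi_{\theta,\Gamma}\to\T$ in $\mathcal S'$.

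For $\delta=1/n$ we now apply Proposition~\ref{prposc}, and then Proposition~\ref{prpsharp}. Each time we make the error smaller than $1/n$, both
for $\Phi$ in the norm $\|\cdot\|_*$ and for $P_\theta$ in $C^n(\{2\delta\leq|u|,|v|\leq R\})$. This gives first smooth and then sharp occupations
$\theta^n$, which equal one on $[0,n]$ and have all the required convergence properties. It remains to set
$\theta^\varepsilon=\theta^{n(\varepsilon)}$, where $n(\varepsilon)$ tends to infinity so slowly that the support lies in $[0,\varepsilon^{-1}]$. \QED

\section{The Continuum Limit in Momentum Space}\label{sec9}
The value of $\hat Q$ at a point is sensitive to the behavior of $Q$ at infinity, over which we have little control. Instead of estimating it,
we correct it afterwards. By analyticity, it suffices to place point masses in an arbitrary open set. They are generated where two waves cross.

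Let $\mathcal O\subset(0,\infty)$ be a bounded open interval, and let $x_0=(u_0,v_0)\in\mathcal O^2$ with $u_0\neq v_0$. We denote by
$\delta^U(x_0,c)$ the six-component measure which arises from a point mass $c\in\C$ at $x_0$ in the component $U$ by adding its images
under~\eqref{symm}. The measure $\delta^W(x_0,c)$ is defined in the same way.

\begin{Lemma}\label{lemcross}
Let $\theta$ be any smooth occupation. Using profiles supported in $\pm\mathcal O$, the measure $(\Phi_{\theta,\Gamma}-\Phi_\theta)\,d\mu$ can be brought
arbitrarily close in the norm $\|\cdot\|_*$
\begin{description}
\item[(a)] to $\delta^U(x_0,c)$, for any $c\in\C$;
\item[(b)] to $\delta^W(x_0,c)$, for any $c\in\R\,h(x_0)$, provided that the components $U$ and $V$ are disregarded.
\end{description}
\end{Lemma}
\Proof We may assume that $c=|c|\,e\neq0$. The functions $b$ and $h$ are analytic and not identically zero. After moving $x_0$ and $c$ slightly, we
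may therefore assume that
\[ \im\big(e\,\overline{b(u_0,v)}\big)\neq0\ \text{ for almost all }v,\qquad e^{16}\neq1,\qquad\im\big(e\,\overline{h(x_0)}\big)\neq0, \]
and in case~(b) that the last number is positive. We set $j=3$ in case~(a) and $j=2$ in case~(b).

\emph{The first wave.} Fix $K_0>4\sup|b|$. On a short interval $I=[v_0,v_0+\eta]$ we set
\[ \Gamma(v,z)=\frac{v-u_0}2\,\Big(b(u_0,v)-K_0\,e\,\kappa_1(\phi_v(z))\Big), \]
where $\phi_v$ is an automorphism of the disc which depends continuously on $v$ and makes the bracket vanish at $z=0$. By~\eqref{major}, this
changes $\Phi$ by at most $C(K_0)\,\eta$ in norm. For $u=u_0$ and $v\in I$, the second argument in~\eqref{avg} now is $K_0e\,\kappa_1(\phi_v(z'))$.
With positive probability it lies on the slit, being equal to $\varrho'K_0e$ with $\varrho'\in[\frac12,1]$.

\emph{The second wave.} For parameters $\tau,\vartheta>0$ we set
\[ \Gamma(u,z)=\operatorname{sgn}(v_0-u_0)\,L\,e\,\exp(i\vartheta L^{-1/2})\,\kappa_1(z)\qquad\text{for }u\in J=[u_0,u_0+\tau L^{-j/2}]. \]
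We let $L\to\infty$, keeping the other parameters fixed. By~\eqref{symm}, it suffices to consider the strip $u\in J$.

For $v\in\pm J$, the components of $r^2\Phi$ are $O(L^2)$, and the area of this region is $O(L^{-2})$. Moreover, the probability of $D>0$ tends to
zero. Indeed, by~\eqref{align} the phases of the first two arguments would have to agree in the limit. Unless both oscillations lie on their slits,
this has probability zero. On the slits it would mean that $e=-e$ or $e=-\bar e$. Hence this region does not contribute.

For $v\notin\pm J$, the weighted components of $r^2\Phi$ of level $i$ are bounded by $CL^{i/2}\la r\ra^{-3/2}$. Thus the levels below $j$ do not
contribute, and at level $j$ we may use dominated convergence. Let $\tilde b$ be the second argument in~\eqref{avg} at $u=u_0$. If
$\im(e\kappa_1(z)\overline{\tilde b})\neq0$, then $D<0$ for large $L$. By our assumptions on $e$, this is the case for almost all $(v,z,z')$, unless
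$v\in I$ and both oscillations lie on their slits. (For $v\in-I$, note that $\tilde b$ lies on segments with the directions $\bar e$ and
$\bar e\exp(\pm i\pi/4)$, none of which is parallel to $e$.)

In the remaining case, write $\kappa_1(z)=\varrho$ and $y=\im(e\bar h)$. Then
\[ \frac XL\to\frac{2\varrho y}{|r|},\qquad Y\to2\varrho'K_0\,y,\qquad\frac Z{L^{1/2}}\to\frac{\vartheta\varrho\varrho'K_0}{|r|}. \]
If $\eta$ and $\vartheta$ are small, it follows that $D>0$ for large $L$. Furthermore,
\[ \frac U{L^{3/2}}\to\frac{\vartheta\varrho^2\varrho'K_0}{r^2}\,e,\qquad\frac WL\to\frac{2\varrho\varrho'K_0\,y}{|r|}\,e. \]
Hence the second wave contributes $e$ times a positive measure on $\{u_0\}\times I$, to the component $U$ in case~(a) and to the component $W$ in
case~(b). We choose $\tau$ such that this measure has mass $|c|$. In case~(b) there is also a contribution to $X$, whose mass is at most $2|c|/K_0$.
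The lemma follows by choosing first $K_0$ large, then $\eta$ small and finally $L$ large. \QED

In the scalar component $W$ we cannot choose the phase. The next lemma shows that this does not matter.
\begin{Lemma}\label{lemdense}
Let $\mathcal K=\{|k^0|,|\vec k|\leq n\}$, and assume that $\theta=1$ on $[0,2n+m+1]$. Consider the Fourier transforms of the contributions to $Q$ given
by the measures in Lemma~\ref{lemcross}. In case~(a), their real span is dense in the continuous symmetric vector functions on $\mathcal K$. In
case~(b), it is dense in the continuous symmetric scalar functions on $\mathcal K$.
\end{Lemma}
\Proof Let $\nu$ be a real, spherically symmetric measure on $\mathcal K$, vector or scalar valued, which annihilates the span. By the Hahn-Banach
theorem, it suffices to show that $\nu=0$. In case~(a), both null components of the Fourier transform of $\nu$ vanish on an open set. By analyticity,
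$\nu=0$.

In case~(b), set
\[ \psi(t,r)=\int e^{-ik^0t}\;\frac{\sin(|\vec k|r)}{|\vec k|r}\;d\nu(k). \]
The assumption means that $\im(h\psi)$ vanishes on an open set, and hence everywhere. Suppose that $\psi(\cdot,r)\not\equiv0$ for some $r>0$. The
frequencies of this function lie in $[-n,n]$. The frequencies of $h(\cdot,r)$ are positive, and some of them exceed $2n$. Indeed, on the interval
$(2n+m,2n+m+1)$ the spectral density of $h$ is a multiple of $\sum\rho_\beta m_\beta\sin(p_\beta r)$. This function is analytic for $\omega>m$, and its
behavior for large $\omega$ shows that it does not vanish identically.

By Titchmarsh's theorem~\cite[Theorem~4.3.3]{Ho}, the convex hulls of compact supports add under convolution. Thus the highest frequency of $h\psi$
exceeds $n$, while the lowest is at least $-n$. This is impossible for a real function. We conclude that $\psi=0$ and $\nu=0$. \QED

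\noindent{\em Proof of Theorem~\ref{thm2}. }
The proof of Theorem~\ref{thm1} gives smooth occupations $\theta^n$ for which the kernels converge to $(\tM,\tilde Q)$. Passing to a subsequence, we may
assume that $\theta^n=1$ on $[0,2n+m+1]$. We fix $n$ and modify $\theta^n$, using the interval $\mathcal O=(n,n+1)$.

By Lemma~\ref{lemdense}, the scalar part of $S_n-\hat Q$ can be approximated on $\mathcal K$, up to an error $1/n$, using finitely many measures of
type~(b). We add them one after the other, each time applying Lemma~\ref{lemcross} and then Proposition~\ref{prposc}. This is possible because, by
Proposition~\ref{prposc}~(iii), the values of $h$ at the finitely many points change as little as we wish. Next we correct the resulting vector part of
$\hat Q$ in the same way with measures of type~(a). This has an arbitrarily small effect on the scalar part. Finally, we apply
Proposition~\ref{prpsharp}.

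Making all errors small enough, we obtain a sharp occupation, equal to one on $[0,n]$, with $|\hat Q-S_n|\leq C/n$ on $\mathcal K$. The total change of the
components $X,Y,Z$ is at most $1/n$ in norm. Since the profiles have no effect on the set $\{|u|,|v|<n\}$, the change of $Q$ is at most
$\|\psi\|_{C^1}/n$ on test functions $\psi$ supported in this set. By Proposition~\ref{prposc}~(ii), we can also arrange that the change of $P_\theta$ is at
most $1/n$ in $C^n(\{1/n\leq|u|,|v|\leq n-1\})$. We now choose $n(\varepsilon)$ as in the proof of Theorem~\ref{thm1}. \QED

\noindent{\em Proof of Corollary~\ref{cor}. }
Complete $\tM$ to an admissible pair. Choose continuous rotation invariant cutoffs $\eta_n$, which have compact support in $\LC$ and are eventually equal
to one on every compact subset of $\LC$. Let $S_n'$ be mollifications of $\frac12\hM*\hat P$, with radii tending to zero, which are defined on the supports
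of the $\eta_n$. We apply Theorem~\ref{thm2} to
\[ S_n=\eta_n\,(S_n'+S)+(1-\eta_n)\,n\,(2+\gamma^0). \]
This gives~(1) and~(2). For $k\notin\LC$ and small $\varepsilon$, the vector part of $\hat Q^\varepsilon(k)$ is timelike. Its eigenvalues are therefore real, and
they are equal to $n(\varepsilon)+o(1)$ and $3n(\varepsilon)+o(1)$. This proves~(3). \QED

\section{General Remarks}
\begin{Remark}\em (the form of the regularizations)
If the final application of Proposition~\ref{prpsharp} is left out, both theorems hold with smooth occupations. These differ from the standard cutoff
$\chi(\omega/\lambda)$ only in the heaviest sea, by a tail which tends to zero uniformly. Thus arbitrarily small changes of a single cutoff function suffice
to produce every admissible limit.

In the proof of Theorem~\ref{thm2} we placed the corrections far away in order to preserve the convergence of $Q^\varepsilon$ in $\mathcal D'$. If this
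convergence is not needed, one can take $\mathcal O=(0,1/n)$ instead. All the profiles are then supported in a shrinking neighborhood of the light cone.
\end{Remark}

\begin{Remark}\em (masses and generations)
The existence of a regularization with a distributional $\M P$-product does not distinguish any number of generations. Likewise, a condition on the
pointwise limit of $\hat Q^\varepsilon$, such as the state stability of~\cite[\S5.6]{PFP}, can restrict the masses only after the class of regularizations
has been narrowed down by a further principle. Requiring that the states be normalized solutions of the Dirac equation is not enough. The argument for three
generations in~\cite[Chapter~3]{CFS} is based on the field equations of the interacting system and is not touched by our results.
\end{Remark}

\begin{Remark}\em (what is not proved)
Our regularizations, like those in~\cite{F}, involve several length scales. We do not estimate the ratio of the highest occupied energy to the energy at which
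the first state is omitted. We do not claim that the Euler-Lagrange equations hold for fixed $\varepsilon>0$. Finally, in Theorem~\ref{thm2} one cannot replace
$\mathcal D'$ by $\mathcal S'$ for general $S_n$, because the $S_{n(\varepsilon)}$ would then have to converge to the Fourier transform of $\tilde Q$. We leave open
whether convergence in $\mathcal S'$ can always be combined with locally uniform convergence on an open set where this Fourier transform is continuous.
\end{Remark}

\end{document}
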